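\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\fpr}{{\rm fpr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Fixed point ratios for elements of arbitrary order]{Fixed point ratios for finite primitive groups:\\ elements of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Guralnick determined the elements of prime order $r$ in finite primitive permutation groups that fix more than a proportion $1/(r+1)$ of the points. We extend their theorem to elements of every order $m$, with the bound $1/(m+1)$. The new exceptions are described, apart from those in which both $m$ and the simple factors of the socle are bounded by an absolute constant. For almost simple groups we also improve the order of magnitude: outside three explicit families the fixed point ratio is $O(m^{-4/3})$, and the exponent $4/3$ is optimal. As an application, we bound the number of cycles of an arbitrary element of a primitive group.
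\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\Omega)$ be a finite transitive group with point stabilizer $H$, and let $C_\Omega(x)$ be the set of points fixed by $x \in G$. The \emph{fixed point ratio} of $x$ is
\[
\fpr(x)=\frac{|C_\Omega(x)|}{|\Omega|}=\frac{|x^G\cap H|}{|x^G|}.
\]
Upper bounds on this ratio underlie much of the work on minimal degrees, bases, generation and monodromy groups; see \cite{Bur18} for a survey.

For almost simple primitive groups of Lie type over $\F_q$, there are bounds in terms of $q$, due to Liebeck and Saxl \cite{LS} and to Lawther, Liebeck and Seitz \cite{LLS}. For non-subspace actions of classical groups there are bounds in terms of $|x^G|$, whose effective form is due to Burness \cite{Bur1}. Burness and Guralnick \cite[Theorem 1]{BG} found a bound for all primitive groups in terms of the order of $x$. They proved that if $x$ has prime order $r$, then $\fpr(x)\leqs 1/(r+1)$ unless one of the following holds:
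\begin{itemize}
\item $G$ is an alternating or symmetric group acting on subsets;
\item $x$ is a transposition in $S_n$ acting on partitions into two equal parts, or a \texttt{2B}-involution in ${\rm M}_{22}{:}2$ acting on $22$ points, or one of the elements in a subspace action of a classical group listed in \cite[Table 6]{BG};
\item $G$ is affine and $x$ is conjugate to a transvection;
\item $G$ is a product type group built from one of the almost simple groups above.
\end{itemize}

For an element of composite order $m$, this theorem can only be applied to a power of $x$. At best it gives $1/(r+1)$, where $r$ is the largest prime divisor of $m$. For instance, it cannot give less than $1/3$ for a $2$-element, however large its order. Our main theorem shows that the bound $1/(m+1)$ holds in general.

\begin{theorem}\label{t:main}
There is an absolute constant $N$ with the following property. Let $G\leqs {\rm Sym}(\Omega)$ be a finite primitive group and let $x\in G$ have order $m>1$. Then
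\begin{equation}\label{e:main}
\fpr(x)\leqs \frac{1}{m+1},
\end{equation}
unless, up to permutation isomorphism, we are in one of the following cases.
\begin{itemize}
\item[{\rm (i)}] $G$ is almost simple, and either
\begin{itemize}
\item[{\rm (a)}] $G$ is $A_n$ or $S_n$ on the $j$-subsets of $\{1,\dots,n\}$, where $1\leqs j<n/2$; or
\item[{\rm (b)}] $m$ is prime and $(G,x)$ occurs in \cite[Theorem 1(i)(b)--(d)]{BG}; or
\item[{\rm (c)}] $m$ is composite, $G$ has socle ${\rm L}_n(q)$, $\Omega$ is the set of $1$-spaces of the natural module, and $x$ is given in Table \ref{tab:main}.
\end{itemize}
\item[{\rm (ii)}] $G\leqs {\rm AGL}_d(p)$ is affine and $\fpr(x)=1/m$. Here $x$ is conjugate to a transvection $(m=p)$, or $p=2$ and $x$ is conjugate to a linear map with Jordan form $(J_3,J_1^{d-3})$ $(m=4)$.
\item[{\rm (iii)}] $G\leqs L\wr S_k$ is of product type, where $k\geqs 2$ and $L$ is one of the groups in {\rm (i)}.
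\item[{\rm (iv)}] $m$ is composite, $m\leqs N$, and the socle of $G$ is a power of a nonabelian simple group of order at most $N$.
\end{itemize}
\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{llll}\hline
x & m & \fpr(x) & \mbox{Conditions}\\ \hline
(\omega,I_{n-1}) & q-1 & \frac1q+\frac{(q-1)^2}{q(q^n-1)} & n\geqs 2\\
(J_3,J_1^{n-3}) & 4 & \frac{2^{n-2}-1}{2^n-1} & n\geqs 5,\ q=2\\
(\omega,J_2) & q(q-1) & \frac{2}{q^2+q+1} & n=3,\ q \mbox{ an odd prime}\\ \hline
\end{array}
\]
\caption{The elements of ${\rm PGL}_n(q)$ in Theorem \ref{t:main}(i)(c)}\label{tab:main}
\end{table}

\begin{remk}\mbox{}
\begin{itemize}
\item[(a)] In Table \ref{tab:main}, $\omega$ is a generator of $\F_q^\times$ and $J_i$ is a unipotent Jordan block of size $i$. Every entry violates \eqref{e:main}.
\item[(b)] For prime $m$, Theorem \ref{t:main} is the theorem of Burness and Guralnick, which we quote and do not reprove. The composite case is new.
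\item[(c)] We do not compute $N$, and we do not list the exceptions in (iv). Such exceptions exist: an element of order $4$ in ${\rm M}_{11}$ fixes $3$ of the $11$ points. Case (iv) does not arise for affine groups, for socles with large simple factors, or for $m>N$.
\end{itemize}
\end{remk}

Our second theorem shows that $1/m$ is the true order of magnitude for very few almost simple groups. It improves \cite{BG} for all large $m$, including prime $m$.

\begin{theorem}\label{t:gap}
There is an absolute constant $C$ such that
\[
\fpr(x)\leqs C\,m^{-4/3}
\]
for every element $x$ of order $m$ in an almost simple primitive group $G\leqs{\rm Sym}(\Omega)$, unless one of the following holds, up to permutation isomorphism:
\begin{itemize}
\item[{\rm (i)}] $G$ is $A_n$ or $S_n$ acting on subsets;
\item[{\rm (ii)}] $G$ has socle ${\rm L}_n(q)$ and $\Omega$ is the set of $1$-spaces;
\item[{\rm (iii)}] $G$ has socle ${\rm PSp}_n(p)$ with $p$ prime, $\Omega$ is the set of $1$-spaces and $x$ is a transvection.
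\end{itemize}
\end{theorem}

\begin{remk}
The exponent cannot be increased. Let ${\rm PGL}_4(p)$ act on the $(p^2+1)(p^2+p+1)$ subspaces of dimension $2$, and let $x=(J_2,\Lambda)$, where $\Lambda$ is a Singer cycle of ${\rm GL}_2(p)$. Then $m=p(p^2-1)$ and $x$ has exactly two fixed points, so $\fpr(x)\sim 2m^{-4/3}$ as $p\to\infty$.
\end{remk}

A primitive group is a \emph{Cameron group} if $(A_n)^k\leqs G\leqs S_n\wr S_k$ for some $n\geqs 5$ and $k\geqs1$, in the product action on $k$-tuples of $j$-subsets. If a constant factor is allowed, these are the only exceptions.

\begin{corol}\label{c:all}
There is an absolute constant $C'$ such that $\fpr(x)\leqs C'/|x|$ for every element $x$ of every finite primitive group that is not a Cameron group.
\end{corol}

Our application concerns the number ${\rm orb}(x)$ of cycles of $x$, or equivalently its index ${\rm ind}(x)=|\Omega|-{\rm orb}(x)$, whose minimum is studied in \cite[Section 7]{BG}. We determine ${\rm orb}(x)$ up to a factor $m^{o(1)}$. Write $\tau(m)$ for the number of divisors of $m$.

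\begin{corol}\label{c:cycles}
Let $G\leqs{\rm Sym}(\Omega)$ be a finite primitive group that is not a Cameron group, and let $x\in G$ have order $m$. Then $x$ has at most $C'|\Omega|/m$ cycles of each length, and
\[
\frac{|\Omega|}{m}\leqs {\rm orb}(x)\leqs C'\tau(m)\frac{|\Omega|}{m}.
\]
\end{corol}

Let us compare these results with related work. The theorem of \cite{BG} has been used to produce \emph{some} element with few fixed points, by Guralnick, Mar\'oti, Mart\'inez Madrid, Moret\'o and Rizo \cite{GMMMR} and by Garzoni, Guralnick and Liebeck \cite{GGL}. Our bounds concern all elements. Guest, Morris, Praeger and Spiga \cite{GMPS} compare element orders with the degree. Giudici, Praeger and Spiga \cite{GPS} and Guest and Spiga \cite{GS} study when an element has a cycle of full length. We know of no earlier bound on $\fpr(x)$ that decays like $1/|x|$ for arbitrary $x$.

As in \cite{BG}, the proof is organized by the O'Nan--Scott theorem and depends on the classification of finite simple groups. It uses no computer calculations beyond those in the results cited. For groups of Lie type of bounded rank we estimate fixed point ratios by dimensions of fixed point varieties, an approach used in \cite{LLS,LLS2}. The main new ingredient is a comparison of these dimensions with the order of $x$, by means of the tangent space at a fixed point and a lemma on root systems. For subspace actions of large rank we use random vectors. Estimates in a similar spirit, in terms of the largest eigenspace, appear in \cite{FM,GK}. The element order estimates in Lemma \ref{l:ord} are variants of those in \cite[Section 2]{GMPS}.

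\subsection*{Conventions}
We write $A\lesssim B$ if $A\leqs cB$ for an absolute constant $c$, and ``bounded'' means bounded by an absolute constant. We may always assume that $x$ fixes a point. Since $\fpr(x)\leqs\fpr(x^j)$ and $|x|\leqs j|x^j|$, we may replace $x$ by a bounded power when proving $\fpr(x)\lesssim m^{-4/3}$.

Let $\mathcal{L}(n)$ be the largest order of an element of $S_n$. Landau \cite{La} proved that $\log\mathcal{L}(n)\sim\sqrt{n\log n}$. If $G$ is an almost simple primitive group of Lie type over $\F_q$ and $x\neq 1$, then \cite[Theorem 1]{LS} gives $\fpr(x)\leqs 4/(3q)$, except for socles ${\rm L}_2(q)$ and finitely many others. Including the exceptions listed there, we always have
\begin{equation}\label{e:ls}
\fpr(x)\lesssim q^{-1/2}.
\end{equation}

\section{Affine groups and diagonal groups}\label{s:ad}

\subsection{Element orders}
Let $Q$ be a power of the prime $p$. We write $\bar g$ for the image of $g\in{\rm \Gamma L}_n(Q)$ modulo scalars, and $D(g)$ for the degree of the minimal polynomial of a linear map $g$. A unipotent element with largest Jordan block of size $b$ has order $p^{\lceil\log_pb\rceil}$. This is at most $p^{b-1}$ and less than $pb$.

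\begin{lem}\label{l:ord}\mbox{}
\begin{itemize}
\item[{\rm (i)}] If $g\in{\rm \Gamma L}_n(Q)$ has associated field automorphism of order $e\geqs1$ and $Q=Q_0^e$, then $|\bar g|\leqs 2eQ_0^{D(g^e)-1}$.
\item[{\rm (ii)}] If $1\neq g\in{\rm GL}_n(Q)$ and $s={\rm rank}(g-1)$, then $|g|\leqs Q^s$. Equality holds if and only if $Q=p$ and $g$ is a transvection, or $Q=2$ and $g=(J_3,J_1^{n-3})$.
\item[{\rm (iii)}] Suppose the set of eigenvalues of $g\in{\rm GL}_n(Q)$ is closed under inversion and has $\delta$ members other than $\pm1$. Then the semisimple part of $g$ has order $\lesssim Q^{\delta/2}$.
\item[{\rm (iv)}] If $g\in{\rm GL}_n(Q)$ is a similarity of a nondegenerate alternating, symmetric or hermitian form, then $|\bar g|\lesssim Q^{D(g)/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The linear map $h=g^e$ commutes with $g$, so its minimal polynomial has coefficients in $\F_{Q_0}$. Hence $\F_{Q_0}[h]$ has $Q_0^{D(h)}$ elements, and $|\bar h|\leqs (Q_0^{D(h)}-1)/(Q_0-1)$.

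(ii) Write the space as $V_0\oplus V_1$, with $g-1$ nilpotent on $V_0$ and invertible on $V_1$. Let $s_i$ be the rank of $g-1$ on $V_i$. If $s_1>0$, then $g$ has order less than $Q^{s_1}$ on $V_1$. On $V_0$ the largest block has size at most $s_0+1$, so the order there is at most $p^{s_0}$. Equality therefore forces $s_1=0$, $Q=p$, a block of size $s+1$, and $p^{s-1}<s+1$. This leaves $s=1$ and $s=p=2$.

(iii) Two mutually inverse Galois orbits of eigenvalues, each of length $j$, consist of elements of order dividing $Q^j-1$. A self-inverse orbit other than $\{1\}$ or $\{-1\}$ has even length $2j$, and its elements have order dividing $Q^j+1$. Take the least common multiple, and use the convergence of $\prod_{j\geqs1}(1+2^{-j})$.

(iv) A scalar multiple $h$ of $g^2$ is an isometry and $D(h)\leqs D(g)$, so it suffices to bound $|h|$. Let $b$ be the size of its largest Jordan block. In the bilinear case $h$ is similar to $h^{-1}$. If $b=1$ we apply (iii). If $b\geqs 2$, then $D(h)\geqs\delta+b$, with $\delta$ as in (iii), and the unipotent part has order less than $pb\lesssim Q^{b/2}$.

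In the hermitian case write $Q=q^2$. The map $\lambda\mapsto\lambda^{-q}$ permutes the $\delta'$ distinct eigenvalues, and the members of an orbit of length $j$ have order dividing $q^j-(-1)^j$. Thus $|h|\lesssim q^{\delta'}q^{b-1}\leqs q^{D(h)}$.
\end{proof}

\subsection{Affine groups}

\begin{prop}\label{p:affine}
Theorem \ref{t:main} holds for affine groups, and here $\fpr(x)\leqs 1/m$ for all $x$.
\end{prop}

\begin{proof}
We may assume $x\in{\rm GL}_d(p)$. Then $\fpr(x)=p^{-s}$ with $s={\rm rank}(x-1)$, and Lemma \ref{l:ord}(ii) applies.
\end{proof}

\subsection{Diagonal groups}
Suppose $y\in S_n$ moves exactly $s\geqs2$ points. It has at most $s/2$ nontrivial cycles, so its centralizer has order at most $(n-s)!\,s^{s/2}$. Hence
\begin{equation}\label{e:snclass}
|y^{S_n}|\geqs\left(\frac{n}{\mathrm{e}\sqrt s}\right)^s.
\end{equation}

\begin{lem}\label{l:class}
Let $T$ be a nonabelian finite simple group and $1\neq\beta\in{\rm Aut}(T)$. Then $|T:C_T(\beta)|>|\beta|$. If $|T|$ is sufficiently large, then $|T:C_T(\beta)|>2|\beta|$.
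\end{lem}

\begin{proof}
Let $X=T\langle\beta\rangle$ and consider the subgroups $A$ of $X$ that maximize $|A||C_X(A)|$. By the theorem of Chermak and Delgado \cite[Section 1G]{Is}, they form a lattice of pairwise permuting subgroups whose least member is abelian and normal. That member is trivial, so the maximum is $|X|$. Each member permutes with its conjugates and so is subnormal \cite[Theorem 2.8]{Is}. As $\langle\beta\rangle$ is not subnormal, $|\beta||C_X(\beta)|<|X|$. This is the first claim.

Now let $|T|$ be large. By \cite[Theorem 1.2]{GMPS}, every proper subgroup of $T$ has index greater than $4|\beta|$, unless $T$ is $A_n$ or ${\rm L}_n(q)$. For $A_n$, use \eqref{e:snclass} and $|\beta|\leqs2^s$. For ${\rm L}_n(q)$, Lemma \ref{l:ord}(i) gives $|\beta|\lesssim q^{n-1}$. On the other hand, the centralizer in $T$ of an automorphism of prime order has index $\gtrsim q^{3(n-1)/2}$; see \cite[Section 3]{Bur2}.
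\end{proof}

\begin{prop}\label{p:diag}
Let $G$ be of diagonal type with socle $T^k$. Then \eqref{e:main} holds for all $1\ne x\in G$, provided that $k\geqs3$ or $|T|$ is sufficiently large.
\end{prop}

\begin{proof}
By \cite{BG} we may assume that $m$ is composite. Identify $\Omega$ with the set of tuples $(t_1,\dots,t_k)\in T^k$ modulo simultaneous left multiplication, and take $x=(\alpha,\pi)$ in the point stabilizer ${\rm Aut}(T)\times S_k$. A tuple represents a fixed point if and only if there is an $a\in T$ with $t_{i}^\alpha=at_{i\pi}$ for all $i$.

Let $l_1,\dots,l_c$ be the cycle lengths of $\pi$ and put $\iota=k-c$. Once $a$ is given, the entries along a cycle of length $l$ are determined by one of them, and that entry is confined to a coset of $C_T(\alpha^l)$. There are $|T|$ choices for $a$ and $|T|$ tuples for each point, so
\[
|C_\Omega(x)|\leqs\prod_{j}|C_T(\alpha^{l_j})|.
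\]
If $\pi$ fixes some $i$, we may normalize $t_i=1$. Then $a=1$, and the factor for that cycle can be omitted. Note also that $m=|\pi|\,|\alpha^{|\pi|}|\leqs2^\iota|\alpha^{l_1}|$. We now apply Lemma \ref{l:class}.

If $\iota=0$, then $\fpr(x)\leqs|T:C_T(\alpha)|^{-1}\leqs1/(m+1)$. If $\iota\geqs2$, then $\fpr(x)\leqs 60^{1-\iota}/|\alpha^{l_1}|\leqs1/(2m)$. Finally let $\iota=1$, so that $m=2|\alpha^2|$. For $k\geqs3$ we get $\fpr(x)\leqs 1/(60|\alpha^2|)$. For $k=2$ we have $\alpha^2\neq1$, and
\[
\fpr(x)\leqs\fpr(x^2)=|T:C_T(\alpha^2)|^{-1}\leqs\frac1{m+1}. \qedhere
\]
\end{proof}

\section{Almost simple groups with alternating socle}\label{s:alt}

In Sections \ref{s:alt}--\ref{s:sub}, $G$ is an almost simple primitive group with socle $T$ and point stabilizer $H$, and $x\in G$ has order $m>1$. Groups of bounded order can be ignored in proving Theorem \ref{t:gap}, so sporadic groups play no role.

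\begin{prop}\label{p:alt}
Suppose $T=A_n$, where $n$ is sufficiently large, and $H$ is transitive on $\{1,\dots,n\}$. Then $\fpr(x)\lesssim m^{-2}$. If $m$ is composite, then \eqref{e:main} holds.
\end{prop}

\begin{proof}
Let $s$ be the number of points of $\{1,\dots,n\}$ moved by $x\in H$.

\smallskip\noindent\emph{Case 1. $H$ is primitive.}
Here $|H|<50n^{\sqrt n}$ by Mar\'oti \cite{Ma}, and $s\geqs2(\sqrt n-1)$ by Liebeck and Saxl \cite{LS}. The right side of \eqref{e:snclass} increases with $s\leqs n$, so $|x^G|\geqs n^{(3/2-o(1))\sqrt n}$. Since $m\leqs\mathcal{L}(n)=n^{o(\sqrt n)}$, we get $\fpr(x)\leqs m^{-2}$.

\smallskip\noindent\emph{Case 2. $H$ is imprimitive.}
Now $\Omega$ is the set of partitions into blocks of size $a$, where $2\leqs a\leqs n/2$. We claim that
\begin{equation}\label{e:part}
\fpr(x)\leqs(2/3)^{\lfloor s/100\rfloor}.
\end{equation}
Fix such a partition of an $n$-set $M$, and a fixed-point-free permutation $\mu$ of $M$ preserving each block. Pulling back along a random bijection $g:\{1,\dots,n\}\to M$ gives a uniformly random element of $\Omega$. We reveal $g$ in $\lfloor s/100\rfloor$ rounds of at most four values each, so at most $n/25$ values are ever revealed. A round runs as follows.
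\begin{itemize}
\item[(1)] Choose $i\neq i^x$ such that $g(i)$ and $g(i^x)$ are unrevealed. This is possible because $8\lfloor s/100\rfloor<s$. Reveal $g(i)$, and end the round if $\mu(g(i))$ is a value revealed earlier.
\item[(2)] Reveal the point $j$ with $g(j)=\mu(g(i))$. End the round if $j=i^x$, or if $g(j^x)$ was revealed before this step.
\item[(3)] Reveal $g(j^x)$, and then $g(i^x)$.
\end{itemize}
Each of the two early endings has conditional probability at most $1/24$. In step (3) the point $i^x$ differs from $i$, $j$ and $j^x$, so $g(i^x)$ is uniform among the unused values. Hence $i^x$ and $j^x$ share a block with conditional probability at most $25/48$. They must do so if the partition is $x$-invariant, because $i$ and $j$ share a block. Thus each round is compatible with invariance with conditional probability at most $29/48<2/3$, and \eqref{e:part} follows.

As $m\leqs\mathcal{L}(s)=\mathrm{e}^{o(s)}$, we deduce that $\fpr(x)\lesssim m^{-2}$, and that $\fpr(x)\leqs m^{-2}$ when $s$ is large. It remains to prove \eqref{e:main} for bounded $s$ and composite $m$, as $n\to\infty$.

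In an invariant partition, the block of a given moved point contains a second moved point. If $a\leqs s$, this event has probability $o(1)$. If $a>s$, then every block contains a fixed point of $x$, so each cycle of $x$ lies in a block. Hence $\fpr(x)\leqs(1+o(1))\prod_i2^{1-l_i}$, where the $l_i$ are the cycle lengths. If some $l_i\geqs4$, then $\prod_i2^{l_i-1}\geqs2\prod_il_i\geqs 2m$. Otherwise $m=6$ and $\prod_i2^{l_i-1}\geqs8$. In both cases the product exceeds $m+1$.
\end{proof}

\section{Almost simple groups of Lie type: Bounded rank}\label{s:bounded}

\begin{prop}\label{p:bounded}
For each $\ell_0$, Theorem \ref{t:gap} holds for groups of Lie type of untwisted rank at most $\ell_0$, with a constant depending on $\ell_0$.
\end{prop}

In this section only, implied constants may depend on $\ell_0$. Write $T=O^{p'}(\bG_\sigma)$, where $\bG$ is a simple adjoint algebraic group of rank $\ell$ over $\bar\F_p$ and $\sigma$ is a Steinberg endomorphism. For any Steinberg endomorphism $F$, let $q_F$ be the absolute value of its eigenvalues on the character group of an $F$-stable maximal torus. Put $q=q_\sigma$, which we may assume is large.

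\subsection{Preliminary reductions}
Let $y=su\in\bG_F$ be a Jordan decomposition. The group $\bC=C_\bG(s)^\circ$ is reductive and contains $s$ and $u$. Put $d=\dim Z(\bC)$, and put $\varepsilon=1$ if $u\neq1$ and $\varepsilon=0$ otherwise. The group $Z(\bC)$ has boundedly many components and $|u|\lesssim p$. Also $d<\ell$ if $u\neq1$. Therefore
\begin{equation}\label{e:order}
|y|\lesssim q_F^{\,d+\varepsilon}\leqs q_F^{\,\ell}.
\end{equation}

After replacing $x$ by a bounded power, and then by another generator of $\langle x\rangle$, we may assume that $x$ is an inner-diagonal automorphism times a standard field automorphism of some order $e$. If $e>1$, we can arrange that $x$ is the restriction of a Steinberg endomorphism $F$ with $q_F\leqs q^{3/e}$; see \cite[Section 2.5]{GLS}. The element $x^e\in\bG_\sigma$ commutes with $x$, so it lies in $\bG_F$. By \eqref{e:order}, $m\lesssim eq^{3\ell/e}$.

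For Suzuki and Ree groups we can take $q_F=q^{1/e}$, which gives $m\lesssim q^\ell$. Their field of definition has size $q^2$. By \cite[Theorem 1]{LLS}, $\fpr(x)\lesssim q^{-8/3}$ for ${}^2B_2$ and ${}^2G_2$, and $\fpr(x)\lesssim q^{-8}$ for ${}^2F_4$. This proves Proposition \ref{p:bounded} for these groups. From now on $\sigma$ defines an $\F_q$-structure on $\bG$.

If $e>9\ell$, then $m\lesssim q^{1/3}\log q\lesssim q^{3/8}$, and \eqref{e:ls} suffices. Otherwise a bounded power of $x$ lies in $T$. So we may assume that $x\in T$, and we compute $\fpr(x)$ in the transitive group $T$.

\subsection{Point stabilizers}
The next lemma is a standard consequence of the work of Larsen and Pink; compare \cite[Lemma 5.5]{BGGT}.

\begin{lem}\label{l:max}
One of the following holds:
\begin{itemize}
\item[{\rm (i)}] $H\cap T=\bP\cap T$ for a $\sigma$-stable parabolic subgroup $\bP<\bG$;
\item[{\rm (ii)}] $H\cap T\leqs\bM$ for a $\sigma$-stable closed subgroup $\bM<\bG$ such that $\bM^\circ$ is reductive (possibly trivial) and $|\bM:\bM^\circ|$ is bounded;
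\item[{\rm (iii)}] $H\cap T\leqs\bG_F$, where $F$ is a Steinberg endomorphism and $\sigma=F^a$ with $a\geqs2$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\Gamma=H\cap T$. By \cite[Theorems 0.5 and 0.6]{LP}, there is a representation of $\bG$, defined over $\mathbb{Z}$ and depending only on the root system, with the following property. Either $(\bG_F)'\leqs\Gamma\leqs\bG_F$ for some Steinberg endomorphism $F$, or $\Gamma$ stabilizes a subspace that $\bG$ does not stabilize.

Consider the first alternative. If $|\Gamma|$ is bounded, then (ii) holds with $\bM=\Gamma$. Otherwise $\sigma$ centralizes the simple group $(\bG_F)'$, so it is a power of $F$ by \cite[Lemma 2.5.7]{GLS}. As $\Gamma\neq T$, (iii) holds.

In the second alternative, $\Gamma$ lies in a proper closed subgroup $\bM_0$ defined by equations of bounded degree. Let $\Sigma$ be the group of abstract automorphisms of $\bG$ generated by its bijective endomorphisms. An element of $\Sigma$ is a product of an inner automorphism, a graph morphism and a power of the standard Frobenius map. So every image of $\bM_0$ under $\Sigma$ is also defined by equations of bounded degree.

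We have ${\rm Aut}(T)=C_\Sigma(\sigma)/\langle\sigma\rangle$ by \cite[Theorem 2.5.4]{GLS}. Let $\hat H\leqs \Sigma$ be the preimage of $H$, and let $\bM$ be the intersection of the images of $\bM_0$ under $\hat H$. Then $\bM$ is $\hat H$-stable and contains $\Gamma$. By B\'ezout's theorem it has boundedly many components. If $\bM^\circ$ is reductive, we have (ii). If not, the Borel--Tits construction gives an $\hat H$-stable proper parabolic subgroup $\bP\geqs\bM$. By maximality $H=N_G(\bP\cap T)$, and (i) follows.
\end{proof}

\subsection{Non-parabolic actions}
In a connected reductive group $\mathbf{L}$ of bounded rank, centralizers have boundedly many components. By the Lang--Steinberg theorem, a class $z^{\mathbf{L}}$ therefore has $\lesssim q_F^{\dim z^{\mathbf{L}}}$ points fixed by a Steinberg endomorphism $F$. Likewise $|z^T|\gtrsim q^{\dim z^\bG}$ for $z\in T$.

\begin{lem}\label{l:nonpar}
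Let $x\in T$. In cases {\rm (ii)} and {\rm (iii)} of Lemma \ref{l:max} we have $\fpr(x)\lesssim m^{-2}$.
\end{lem}

\begin{proof}
Every nontrivial class of $\bG$ has dimension at least $2\ell$. So in case (iii),
\[
\fpr(x)\lesssim(q_F/q)^{\dim x^\bG}\leqs q_F^{-2\ell},
\]
while $m\lesssim q_F^\ell$ by \eqref{e:order}.

In case (ii) put $z=x^{|\bM:\bM^\circ|}$ and $\mathbf{L}=\bM^\circ$. The fibres of the power map $x^T\to z^T$ have equal size, so $\fpr(x)\leqs|z^T\cap\mathbf{L}|/|z^T|$. The set $z^\bG\cap\mathbf{L}$ is a union of boundedly many $\mathbf{L}$-classes. Indeed, a semisimple class of $\bG$ meets a maximal torus of $\mathbf{L}$ in boundedly many elements, and a reductive group of bounded rank has boundedly many unipotent classes. Replacing $z$ by a suitable $T$-conjugate in $\mathbf{L}$, we get
\[
\fpr(x)\lesssim q^{-c},\qquad c=\dim z^\bG-\dim z^{\mathbf{L}}.
\]
Classes in connected reductive groups have even dimension, so $c$ is even.

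Let $W={\rm Lie}(\bG)/{\rm Lie}(\mathbf{L})$ be the tangent space to $\bG/\mathbf{L}$ at the base point. This is an $\mathbf{L}$-module defined over $\F_q$, and we claim that it is faithful. If a semisimple element $t\in\mathbf{L}$ acts trivially on $W$, then $\dim C_\bG(t)-\dim C_{\mathbf{L}}(t)=\dim\bG/\mathbf{L}$. So $t$ fixes a dense subset of $\bG/\mathbf{L}$, and $t=1$. The kernel is thus a normal subgroup of $\mathbf{L}$ consisting of unipotent elements, and it is trivial because $\mathbf{L}$ is connected and reductive.

The $C_\bG(z)$-orbit of the base point has codimension $c$ and is fixed pointwise by $z$. Hence $z-1$ has rank at most $c$ on $W$. The multiset of eigenvalues of $z$ on $W$ is closed under inversion, since this is true on both Lie algebras. Let $\delta$ be the number of distinct eigenvalues other than $\pm1$, which is even. Put $\varepsilon=0$ if $z$ is semisimple and $\varepsilon=1$ otherwise.

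By faithfulness, if $\varepsilon=1$ then $z$ has a nontrivial Jordan block on $W$. Thus $z-1$ has rank at least $\delta+\varepsilon$, and by parity $c\geqs\delta+2\varepsilon$. Lemma \ref{l:ord}(iii) now gives
\[
m\lesssim|z|\lesssim q^{\delta/2+\varepsilon}\leqs q^{c/2}. \qedhere
\]
\end{proof}

\subsection{Parabolic actions}
Let $\Phi$ be an irreducible root system of rank $\ell$, with simple roots $\alpha_1,\dots,\alpha_\ell$ in Bourbaki's numbering. For a nonempty set $I$ of simple roots, let $\Phi_I$ be the set of positive roots whose support meets $I$. These are the roots of the unipotent radical of the corresponding parabolic subgroup $\bP$. We call $(\Phi,I)$ \emph{linear} if $\Phi=A_\ell$ and $I$ is a single end node.

\begin{lem}\label{l:roots}
Suppose $(\Phi,I)$ is not linear, and let $E$ be a subspace of $\mathbb{R}\Phi$ of codimension $e\geqs1$. Then $c=|\Phi_I\setminus E|$ satisfies
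\[
c\geqs\max\{e+1,\,2e-2\},\qquad\mbox{and}\qquad c\geqs2e-1\ \mbox{ if }E\neq0.
\]
\end{lem}

\begin{proof}
Shrinking $I$ only shrinks $\Phi_I$. So we may assume that $I=\{\alpha\}$, or that $\Phi=A_\ell$ and $I=\{\alpha_1,\alpha_\ell\}$. For $G_2$, the set $\Phi_I$ contains five pairwise independent roots, and the result is clear.

Next consider $(B_\ell,\alpha_1)$, $(C_\ell,\alpha_1)$ and $(A_\ell,\{\alpha_1,\alpha_\ell\})$ with $\ell\geqs2$, and $(D_\ell,\alpha_1)$ with $\ell\geqs3$. In each case $\Phi_I$ contains $\ell-1$ disjoint pairs $\{\beta_j,\beta_j'\}$ with a common sum $\gamma$, such that $\gamma$ and the $\beta_j$ form a basis of $\mathbb{R}\Phi$. In standard coordinates the pairs are $\{\epsilon_1\pm\epsilon_j\}$ in types $B$, $C$, $D$, and $\{\epsilon_1-\epsilon_j,\,\epsilon_j-\epsilon_{\ell+1}\}$ in type $A$, for $2\leqs j\leqs\ell$.

If $\gamma\in E$, then at least $e$ pairs lie entirely outside $E$, so $c\geqs2e$. If $\gamma\notin E$, then every pair has a member outside $E$, and at least $e-1$ pairs lie entirely outside $E+\mathbb{R}\gamma$. So $c\geqs\ell+e-2$. Except in type $D$, the set $\Phi_I$ also contains a multiple of $\gamma$, and then $c\geqs\ell+e-1$. These bounds give the result, since $\ell\geqs e$, with strict inequality if $E\neq0$.

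Up to isomorphism, the cases just treated include $(B_2,\alpha_2)$, $(C_2,\alpha_2)$, $(A_3,\alpha_2)$ and the three end nodes of $D_4$. In every other case we can delete an end node $\beta\neq\alpha$ and obtain a non-linear pair $(\Phi',\alpha)$:
\begin{itemize}
\item in type $A$, delete an end node not adjacent to $\alpha$;
\item in types $B$, $C$, $D$, delete $\alpha_1$;
\item in types $E$, $F$, delete whichever of $\alpha_1$, $\alpha_\ell$ differs from $\alpha$.
\end{itemize}
The set $\Phi_I\setminus\Phi'$ contains the highest root and the sum of the simple roots on the path from $\alpha$ to $\beta$. These two roots are distinct, since $(\Phi,I)$ is not linear.

We now use induction on $\ell$. Put $E'=E\cap\mathbb{R}\Phi'$ and $c'=|(\Phi_I\cap\Phi')\setminus E'|$. If $E\subseteq\mathbb{R}\Phi'$, then $E'=E$ has codimension $e-1$ in $\mathbb{R}\Phi'$ and $c\geqs c'+2$. This suffices, also when $e=1$. Otherwise $E'$ has codimension $e$ and $c\geqs c'$, which suffices unless $E'=0$. In that case $E$ is a line, so one of the two extra roots lies outside it and $c\geqs c'+1\geqs2e-1$.
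\end{proof}

\begin{lem}\label{l:unip}
Suppose $p>3$ and $(\Phi,I)$ is neither linear nor isomorphic to $(C_\ell,\{\alpha_1\})$. Then the fixed point variety on $\bG/\bP$ of a unipotent element $u\neq1$ has codimension at least $2$.
\end{lem}

\begin{proof}
The closure of $u^\bG$ contains the long root elements. By upper semicontinuity of the dimension of the fixed point variety, we may assume that $u$ lies in the root subgroup $U_\theta$ of the highest root $\theta$.

Let $B\leqs\bP$ be the standard Borel subgroup. Any parabolic subgroup shares a maximal torus with $B$, and this torus is transitive on $U_\theta\setminus\{1\}$. So $u$ and $U_\theta$ have the same fixed points. As $U_\theta$ is normal in $B$, they form a union of cells $Bw\bP/\bP$. Such a cell is fixed if and only if $w^{-1}\theta\notin-\Phi_I$.

The open cell is not fixed. The cells of codimension $1$ are those with $w=w_0s_\alpha$ and $\alpha\in I$, and then $w^{-1}\theta=-s_\alpha\theta$. So a fixed cell of codimension $1$ requires $s_\alpha\theta\notin\Phi_I$. This forces $I=\{\alpha\}$, with the coefficient of $\alpha$ in $\theta$ equal to $\langle\theta,\alpha^\vee\rangle$. The extended Dynkin diagrams show that only the excluded pairs have this property.
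\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bounded}]
By Lemmas \ref{l:max} and \ref{l:nonpar}, we may assume that $x\in T$ and $\Omega=X(\F_q)$, where $X=\bG/\bP$. Linear pairs give case (ii) of Theorem \ref{t:gap}, so assume $(\Phi,I)$ is not linear.

The variety $X$ has an equivariant projective embedding over $\F_q$ of bounded dimension and degree. The fixed points of $x$ are the intersection of $X$ with boundedly many linear subspaces. Also $|\Omega|\geqs q^{\dim X}$. By B\'ezout's theorem and the elementary point count of \cite[Lemma 1]{LW},
\[
\fpr(x)\lesssim q^{-c(x)},
\]
where $c(x)$ is the codimension of the fixed point variety of $x$. Write $x=su$ and define $\bC$, $d$, $\varepsilon$ as in \eqref{e:order}.

\smallskip\noindent\emph{Case 1. $d\geqs1$.}
By \eqref{e:order}, it suffices to prove that $c(x)\geqs\frac43(d+\varepsilon)$. Let $Y$ be a component of the fixed point variety of $s$. It is a closed $\bC$-orbit. After conjugating in $\bG$, we may assume that $Y$ contains the base point and that $s$ lies in the standard maximal torus. Let $\Psi$ be the root system of $\bC$, which has rank $\ell-d$. Then $Y$ has codimension $|\Phi_I\setminus\Psi|$.

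Let $E$ be the span of $\Phi_I\cap\Psi$ and let $e\geqs d$ be its codimension. Then $Y$ has codimension at least $|\Phi_I\setminus E|$, and by Lemma \ref{l:roots} this is at least $\max\{e+1,2e-2\}\geqs\frac43e$. This settles the case $u=1$.

Suppose $u\neq1$ acts trivially on $Y$. Then so does some simple factor of $\bC$. That factor lies in $\bP$, so none of its roots is in $\Phi_I$. Hence $e\geqs d+1$, and $Y$ has codimension at least $\frac43(d+1)$.

Suppose $u$ acts nontrivially on $Y$. Then $Y$ is not a point, so $E\neq0$. The fixed points of $u$ form a proper closed subset of $Y$. By Lemma \ref{l:roots}, its codimension in $X$ is at least
\[
1+\max\{e+1,\,2e-1\}\geqs\tfrac43(e+1)\geqs\tfrac43(d+1).
\]
Every fixed point of $x$ lies in some such $Y$ and is fixed by $u$, so Case 1 is complete.

\smallskip\noindent\emph{Case 2. $d=0$.}
Here $|s|$ is bounded, so $m\lesssim p$. We may assume that $p>3$ and $u\neq1$. If Lemma \ref{l:unip} applies, then $\fpr(x)\lesssim q^{-2}\lesssim m^{-2}$.

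Otherwise $T={\rm PSp}_n(q)$ acts on $1$-spaces, with $n\geqs 4$. We return to the original element $x\in G$, before any powers were taken. It still satisfies $m\lesssim p$. If $q\neq p$, then $\fpr(x)\lesssim q^{-1}\leqs p^{-2}$. If $q=p$, then $x$ is induced by a similarity. Either all its eigenspaces have codimension at least $2$, and $\fpr(x)\lesssim p^{-2}$, or $x$ is a transvection. The latter is case (iii) of Theorem \ref{t:gap}.
\end{proof}

\section{Almost simple classical groups: Non-subspace actions}\label{s:nonsub}

In this section and the next, $T$ is a classical group over $\F_q$ with natural module $V=\F_Q^n$. Here $Q=q^2$ in the unitary case and $Q=q$ otherwise. For $n>8$ we have $G\leqs{\rm P\Gamma L}(V)$, except that in the linear case $G\cap{\rm P\Gamma L}(V)$ may have index $2$ in $G$. Subspace actions are defined as in \cite[Definition 4.1]{BG} and are listed in Section \ref{ss:other}.

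\begin{prop}\label{p:nonsub}
If $n$ is sufficiently large and the action is non-subspace, then $\fpr(x)\leqs q^{-n/3}$ and $\fpr(x)\lesssim m^{-4/3}$.
\end{prop}

\begin{proof}
By \cite[Theorem 1]{Bur1}, every element $y$ of prime order satisfies $\fpr(y)<|y^G|^{-1/2+1/n+\iota}$, where $\iota\leqs1/(n-2)$ for large $n$. Thus $\fpr(y)\leqs|y^G|^{-9/20}$. Proper subgroups of $T$ have index at least $q^{n-3}$ \cite[Table 5.2.A]{KL}. Taking $y\in\langle x\rangle$ gives the first bound.

Let $f=\log_pQ$, so that $x_0=x^{2f}\in{\rm PGL}(V)$. Suppose first that some prime $r\neq p$ divides $|x_0|$ but not $R-1$, where $R=Q^6$. Then $Q$ has order at least $4$ modulo $r$. So an element $y\in\langle x_0\rangle$ of order $r$ has a lift all of whose eigenspaces over $\bar\F_p$ have codimension at least $4$. The class size estimates in \cite[Corollary 3.38]{Bur2} give $|y^G|\geqs q^{7n/2}$ for large $n$. Lemma \ref{l:ord}(i),(iv) gives $m\lesssim q^n$. As $\frac9{20}\cdot\frac72>\frac43$, the result follows.

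Now suppose every prime $r\neq p$ dividing $|x_0|$ divides $R-1$. For such $r$, the $r$-part of $R^j-1$ is the $r$-part of $j(R-1)$. This includes $r=2$, when $R\equiv1\pmod4$. An eigenvalue of degree $j$ over $\F_Q$ has order dividing $R^j-1$. The distinct degrees of the eigenvalues of a lift of $x_0$ sum to at most $n$, so their least common multiple is at most $\mathcal{L}(n)$. Hence the $p'$-part of $|x_0|$ is at most $R\,\mathcal{L}(n)$, and its $p$-part is less than $pn$. For large $n$ we obtain
\[
m\leqs2f\cdot pn\cdot Q^6\mathcal{L}(n)\leqs q^{n/4},
\]
and so $\fpr(x)\leqs q^{-n/3}\leqs m^{-4/3}$.
\end{proof}

\section{Almost simple classical groups: Subspace actions}\label{s:sub}

\subsection{Linear groups on $1$-spaces}
Write $[j]=(q^j-1)/(q-1)$.

\begin{prop}\label{p:points}
Let $T={\rm L}_n(q)$, $n\geqs2$, act on the set of $1$-spaces of $V$.
\begin{itemize}
\item[{\rm (i)}] An element $x\in{\rm PGL}_n(q)$ violates \eqref{e:main} if and only if it has one of the forms in Table \ref{tab:main}, or it is a transvection with $q=p$ and $n\geqs3$.
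\item[{\rm (ii)}] If $|T|$ is sufficiently large, then every $x\notin{\rm PGL}_n(q)$ satisfies \eqref{e:main}.
\end{itemize}
\end{prop}

\begin{proof}
Let $g$ be a lift of $x$ and put $\phi=|C_\Omega(x)|>0$. The bound \eqref{e:main} says that $(m+1)\phi\leqs[n]$.

(i) Scale $g$ so that $1$ is an eigenvalue; then $m=|g|$. Suppose $1$ is the only eigenvalue in $\F_q$, and let $s={\rm rank}(g-1)$. Then $\fpr(x)=[n-s]/[n]<q^{-s}$, so \eqref{e:main} can fail only if $m=q^s$. By Lemma \ref{l:ord}(ii), either $g$ is a transvection and $q=p$, or $g=(J_3,J_1^{n-3})$ and $q=2$. The bound then fails exactly when $n\geqs3$ or $n\geqs5$, respectively.

Now suppose there are at least two eigenvalues in $\F_q$, so $q\geqs3$. Let $E$ be the sum of the dimensions of their eigenspaces. Then $\phi\leqs[E-1]+1\leqs[E]$. Write $V=V'\oplus V''$, where $V'$ is the sum of the corresponding generalized eigenspaces and $V''$ is $g$-invariant. Put $j=\dim V'-E$. On $V'$ the order of $g$ divides $(q-1)p^a$, where $p^a\leqs q^j$ is the order of its unipotent part there.

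If $V''\neq0$, then the unit group of $\F_q[g|_{V''}]$ has order divisible by $q-1$ and less than $q^{\dim V''}$. Thus $m<q^{n-E}$, and $(m+1)\phi\leqs q^{n-E}[E]\leqs[n]$. So assume $V''=0$. Then $n=E+j$ and $m\leqs(q-1)p^a$.

\smallskip\noindent\emph{Case 1. $j\geqs1$ and $E\geqs3$.} Using $[n]=q^{j+1}[E-1]+[j+1]$ and $[E-1]\geqs q+1$, we get
\[
[n]-\bigl((q-1)q^j+1\bigr)\bigl([E-1]+1\bigr)\geqs2q^j-q-2+[j+1]>0.
\]

\smallskip\noindent\emph{Case 2. $j\geqs1$ and $E=2$.} Here $\phi=2$. If $p^a<q^j$, then $2(m+1)\leqs(q-1)q^j+2\leqs[n]$. If $p^a=q^j$, then Lemma \ref{l:ord}(ii) gives $q=p$ and $j=1$. So $n=3$ and, up to scalars, $g=(\lambda,J_2)$. The inequality $2(p|\lambda|+1)\leqs p^2+p+1$ fails exactly when $|\lambda|=p-1$.

\smallskip\noindent\emph{Case 3. $j=0$.} Here $m$ divides $q-1$. If no eigenspace is a hyperplane, then either $n=\phi=3$, or $n\geqs4$ and $\phi\leqs[n-2]+[2]$. In both cases $q\phi\leqs[n]$. If some eigenspace is a hyperplane, then $\phi=[n-1]+1$. Now $\frac{q+1}2\phi\leqs[n]<q\phi$, so the bound fails exactly when $m=q-1$.

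\smallskip
(ii) Let the field automorphism of $g$ have order $e\geqs2$. Put $q=q_0^e$ and $D=D(g^e)$. A fixed point of $x$ lies in an eigenspace of $g^e$. There are at most $n$ eigenspaces, each of dimension at most $n-D+1$. By Hilbert's Theorem 90, the fixed points in an eigenspace of dimension $i$, if there are any, number $(q_0^i-1)/(q_0-1)$. Thus $\phi\leqs2nq_0^{n-D}$. By Lemma \ref{l:ord}(i),
\[
(m+1)\phi\leqs8en\,q_0^{n-1}\leqs8n(\log_2q)\,q^{(n-1)/2}.
\]
This is less than $[n]$ when $|T|$ is large.
\end{proof}

\subsection{The remaining subspace actions}\label{ss:other}
Let $n$ be large. In the remaining subspace actions, $\Omega$ is one of the following sets \cite[Section 5.1]{BG}:
\begin{itemize}
\item[(S1)] a $T$-orbit of $k$-spaces, where $1\leqs k\leqs n/2$, and $k\geqs2$ if $T$ is linear;
\item[(S2)] for $T$ linear, the pairs $(U,W)$ with $\dim U=k<n/2$ and $\dim W=n-k$, and with either $U\subset W$ or $V=U\oplus W$;
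\item[(S3)] for $T={\rm Sp}_n(q)$ with $q$ even, the quadratic forms of one type that polarize to the symplectic form.
\end{itemize}
Put $t=1$ in (S3), and in (S1) when $k=1$. Put $t=2$ otherwise. Note that $V$ carries a form whenever $t=1$.

\begin{prop}\label{p:sub}
In the actions {\rm (S1)--(S3)} the following hold.
\begin{itemize}
\item[{\rm (i)}] If $n$ is sufficiently large, then $\fpr(x)\lesssim m^{-4/3}$, except in case {\rm (iii)} of Theorem \ref{t:gap}.
\item[{\rm (ii)}] If $m$ is composite and $n$ is sufficiently large in terms of $q$ and $m$, then \eqref{e:main} holds.
\end{itemize}
\end{prop}

Let $\mathcal{I}$ be the isometry group of $V$, with $\mathcal{I}={\rm GL}(V)$ in the linear case. In (S3), we instead let $\mathcal{I}$ be the isometry group of a form $\kappa\in\Omega$ fixed by $x$.

By Witt's lemma, an $\mathcal{I}$-orbit of linearly independent tuples is determined by its inner products and norms. An affine subspace of bounded codimension contains the expected number of vectors of each norm, up to a factor $1+o(1)$. Here $o(1)$ refers to $n\to\infty$ and is uniform in $Q$. Choosing the vectors one at a time gives two facts.
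\begin{itemize}
\item[(F1)] There is an absolute constant $c$ such that every orbit of independent $j$-tuples, $j\leqs4$, has size at least $Q^{jn-c}$.
\item[(F2)] Let $E_1,\dots,E_t$ be subspaces of bounded codimensions $s_1,\dots,s_t$. A random member of an orbit of independent $t$-tuples lies in $E_1\times\dots\times E_t$ with probability $(1+o(1))Q^{-(s_1+\dots+s_t)}$.
\end{itemize}
The same statements hold for the orbits of ${\rm GL}(V)$ on pairs of nonzero vectors in $V\times V^*$.

Suppose $x\in{\rm P\Gamma L}(V)$ has a lift $g$. Let $Z_j$ be the set of vectors $v$ for which $v,vg,\dots,vg^{j-1}$ are linearly dependent.

\begin{lem}\label{l:random}
There is a random $t$-tuple $(v_i)$, uniformly distributed on a union of orbits as above, such that
\begin{align}
\fpr(x)&\leqs\Pr[v_1\in Z_2]+4Q^{-n}&&\mbox{if }t=1,\label{e:t1}\\
\fpr(x)&\leqs2\Pr[v_1,v_2\in Z_j]+4Q^{c-(j-1)n/2}&&\mbox{if }t=2\mbox{ and }j\in\{2,4\}.\label{e:t2}
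\end{align}
In {\rm (S2)} with $k=1$, the vector $v_2$ lies in $V^*$, where $Z_j$ is defined using the dual action.
\end{lem}

\begin{proof}
For $k=1$ this is immediate. In (S3), $\Omega$ consists of the forms $\kappa+(\,\cdot\,,v)^2$ for which $\kappa(v)$ has absolute trace $0$. Such a form is fixed by $x$ only if $v\in Z_2$. The vector $v=0$ contributes $1/|\Omega|\leqs4Q^{-n}$.

Let $k\geqs2$. An element of ${\rm P\Gamma L}(V)$ fixing a pair $(U,W)$ fixes $U$, so (S2) reduces to (S1). Fix $U_0\in\Omega$ and independent vectors $w_1,w_2\in U_0$. For a random $h\in\mathcal{I}$, put $U=U_0h$ and $v_i=w_ih$. The $\mathcal{I}$-orbit of $U_0$ has size at most $2|\Omega|$, so $\fpr(x)\leqs2\Pr[Ug=U]$.

Condition on $v_i=v$, where $v\notin Z_j$. Then $(v,vg,\dots,vg^{j-1})h^{-1}$ is uniformly distributed on those tuples in its orbit that begin with $w_i$. By (F1) there are at least $Q^{(j-1)n-c}$ of these, and at most $Q^{(j-1)k}$ of them lie inside $U_0$. If $Ug=U$, then the tuple does lie inside $U_0$. Since $k\leqs n/2$, for $i=1,2$ we obtain
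\[
\Pr[Ug=U\mbox{ and }v_i\notin Z_j]\leqs Q^{c-(j-1)n/2}.\qedhere
\]
\end{proof}

Suppose the field automorphism of $g$ has order $e\geqs2$. For each $\lambda$, the solutions of $vg=\lambda v$ form a space of dimension at most $n$ over the fixed field. So $|Z_2|\leqs Q^{n/2+1}$, and Lemma \ref{l:random} with (F1) gives
\begin{equation}\label{e:semi}
\fpr(x)\lesssim Q^{c+1-n/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:sub}(i)]
If $x\notin{\rm P\Gamma L}(V)$, replace it by $x^2$. If $e\geqs4$, then $m\lesssim Q^{n/4}$ by Lemma \ref{l:ord}(i), and \eqref{e:semi} suffices. If $e\in\{2,3\}$, replace $x$ by $x^e$. This does not create the excluded case, because $e>1$ forces $Q\neq p$.

So assume $g$ is linear, and put $D=D(g)$. By Lemma \ref{l:ord}, $m\lesssim Q^{D-1}$ in all cases, and $m\lesssim Q^{D/2}$ when $t=1$. For a nonzero polynomial $f$, the map $f(g)$ has rank at least $D-\deg f$. Set $D_0=6c+18$.

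\smallskip\noindent\emph{Case 1. $D\geqs D_0$.}
Each vector in $Z_4$ is killed by $f(g)$ for one of the $Q^3$ monic cubics $f$. Thus $|Z_2|\leqs|Z_4|\leqs Q^{n-D+6}$. If $t=1$, then \eqref{e:t1} and (F1) give $\fpr(x)\lesssim Q^{c+6-D}\leqs Q^{-2D/3}$. If $t=2$, then \eqref{e:t2} with $j=4$ gives
\[
\fpr(x)\lesssim Q^{c+12-2D}+Q^{c-3n/2}\lesssim Q^{-4D/3}.
\]
In both cases $\fpr(x)\lesssim m^{-4/3}$.

\smallskip\noindent\emph{Case 2. $D<D_0$.}
The nonzero vectors in $Z_2$ lie in fewer than $D_0$ eigenspaces of $g$. Let $s\geqs D-1$ be their least codimension, with $s=n$ if there are none. Put $s'=\min\{s,D_0\}$. Each eigenspace lies in a subspace of codimension $s'$. So (F2) and Lemma \ref{l:random}, with $j=2$, give $\fpr(x)\lesssim Q^{-ts'}$ for large $n$.

If $t=2$, this is $\lesssim m^{-2}$. If $t=1$ and $s\geqs2$, then $s'\geqs\max\{2,D-1\}\geqs2D/3$, which suffices. Finally let $t=s=1$, so that a scalar multiple of $g$ is an isometry fixing a hyperplane pointwise. In the orthogonal case $m=2$. In the unitary case $m\leqs q+1$ and $\fpr(x)\lesssim q^{-2}$. In the symplectic case $x$ is a transvection, $m=p$ and $\fpr(x)\lesssim q^{-1}$. This suffices unless $q=p$ is odd, which is the excluded case.
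\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sub}(ii)]
Fix $q$ and $m$, and consider a sequence of counterexamples with $n\to\infty$.

Suppose first that $x\notin{\rm P\Gamma L}(V)$, so that $x$ reverses inclusions of subspaces. In (S2), a fixed pair has the form $(U,U^x)$, while each $U$ occurs in at least $q^{(n-1)/2}$ pairs. In (S1) we have $k=n/2$. If $U^x=U$ and $0\neq v\in U$, then $U$ lies in the hyperplane $\langle v\rangle^x$. Given $v$, this has probability at most $q^{1-n/2}$. In both cases $\fpr(x)\to0$. By \eqref{e:semi}, the same is true if $x\in{\rm P\Gamma L}(V)\setminus{\rm PGL}(V)$.

So $g$ is linear, and it has at most $m$ eigenspaces. Define $s$ as in the previous proof. If $s\to\infty$ along a subsequence, then $\fpr(x)\to0$ by (F2) and Lemma \ref{l:random}. We may therefore assume that $s$ is constant. All eigenspaces but one then have dimension at most $s$, so
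\[
\fpr(x)\leqs(t+o(1))\,Q^{-ts}.
\]
Scale $g$ so that ${\rm rank}(g-1)=s$. Then $m=|g|\leqs Q^s$ by Lemma \ref{l:ord}(ii). If $t=2$ we have a contradiction, since $2/m^2<1/(m+1)$ for $m\geqs4$.

Let $t=1$. Then $g$ is an isometry, and it suffices to show that $m\leqs Q^s-2$. If $m=Q^s$, then $Q=2$ and $g=(J_3,J_1^{n-3})$, because $m$ is composite. This is impossible, as odd Jordan blocks in ${\rm Sp}_n(2)$ have even multiplicity.

If $m=Q^s-1$, then $g$ is semisimple and acts on the $s$-space $[V,g]$ as a generator $\lambda$ of $\F_{Q^s}^\times$. As $g$ is an isometry, $\lambda^{-1}$ (or $\lambda^{-q}$ in the unitary case) equals $\lambda^{Q^i}$ for some $0\leqs i<s$. In either case $Q^s-1\leqs Q^s/q+1$. So $Q^s\leqs4$ and $m\leqs3$, a contradiction.
\end{proof}

\subsection{Conclusion for almost simple groups}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Choose $n_0$ so that Propositions \ref{p:nonsub} and \ref{p:sub}(i) apply for $n\geqs n_0$. The other groups of Lie type have bounded rank and are covered by Proposition \ref{p:bounded}. Large alternating groups are covered by Proposition \ref{p:alt}. Only finitely many groups remain, and we enlarge $C$ to include them.
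\end{proof}

\begin{prop}\label{p:as}
Let $G$ be almost simple, with $|G|$ sufficiently large. If $x\in G$ has composite order and violates \eqref{e:main}, then case {\rm (i)(a)} or {\rm (i)(c)} of Theorem \ref{t:main} holds.
\end{prop}

\begin{proof}
By Propositions \ref{p:alt} and \ref{p:points}, we may assume that $T$ is of Lie type and that the action is not that of ${\rm L}_n(q)$ on $1$-spaces. Theorem \ref{t:gap} gives $1/(m+1)<Cm^{-4/3}$, so $m$ is bounded. By \eqref{e:ls}, $q$ is bounded. By Propositions \ref{p:nonsub} and \ref{p:sub}(ii), the rank is bounded. Hence $|G|$ is bounded.
\end{proof}

\section{Product type groups}\label{s:prod}

By the O'Nan--Scott theorem, every remaining primitive group satisfies $G\leqs L\wr S_k$ in the product action on $\Omega=\Gamma^k$. Here $k\geqs2$, and $L\leqs{\rm Sym}(\Gamma)$ is a primitive almost simple or diagonal group whose socle has the same simple factor $T$ as that of $G$. This includes twisted wreath products, which lie in ${\rm Hol}(T^k)={\rm Hol}(T)\wr S_k$.

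Write $x=(x_1,\dots,x_k)\pi$. Let $l_1,\dots,l_c$ be the cycle lengths of $\pi$, and let $y_i\in L$ be the product of the $x_j$ around the $i$-th cycle. Then
\begin{equation}\label{e:prod}
m={\rm lcm}_i\,(l_i|y_i|),\qquad\fpr(x)=\prod_i|\Gamma|^{1-l_i}\,\fpr(y_i,\Gamma),
\end{equation}
and $|\Gamma|\geqs5$.

\begin{proof}[Proof of Theorem \ref{t:main}]
For prime $m$ this is \cite[Theorem 1]{BG}, so let $m$ be composite. Propositions \ref{p:affine}, \ref{p:diag} and \ref{p:as} cover affine, diagonal and almost simple groups. Any exceptions they leave open have bounded order and fall under (iv). So let $G\leqs L\wr S_k$ as above.

Suppose every nontrivial element of $L$ satisfies \eqref{e:main} on $\Gamma$. If $m_i=l_i|y_i|>1$, then the $i$-th factor in \eqref{e:prod} is at most $1/(m_i+1)$. This follows from $5^{l-1}\geqs l$ when $y_i\neq1$, and from $5^{l-1}\geqs l+1$ for $l\geqs2$ when $y_i=1$. Since $\prod_{m_i>1}(m_i+1)\geqs m+1$, the bound \eqref{e:main} holds for $x$.

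Otherwise, by the cases already proved, either $L$ is a group in (i), which gives (iii), or $|L|$ is bounded. In the latter case put $\iota=\sum_i(l_i-1)$. Then $m\leqs2^\iota|L|$ and $\fpr(x)\leqs5^{-\iota}$. If \eqref{e:main} fails, then $5^\iota<2^{\iota+1}|L|$. So $\iota$ and $m$ are bounded, and (iv) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
Affine groups are covered by Proposition \ref{p:affine}. Otherwise $G\leqs L\wr S_k$ as above, now allowing $k=1$, and $L$ is not an alternating or symmetric group on subsets. Call $y\in L$ \emph{bad} if $|y|\,\fpr(y,\Gamma)>1$. We claim that the bad elements have boundedly many distinct orders, and that $|y|\,\fpr(y,\Gamma)$ is bounded.

This is clear if $|L|$ is bounded, so let $|L|$ be large. If $L$ is diagonal, there are no bad elements, by Proposition \ref{p:diag}. If $L$ has socle ${\rm L}_n(q)$ acting on $1$-spaces, then Proposition \ref{p:points} leaves at most four orders, and $|y|\,\fpr(y,\Gamma)<2$ for each of them. In the other cases, Theorem \ref{t:gap} shows that a bad element has order at most $C^3$, since the transvections in part (iii) of that theorem are not bad. This proves the claim.

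Now $m$ is at most $\prod_il_i$ times the product of the distinct values of $|y_i|$, and $l_i\leqs|\Gamma|^{l_i-1}$. Choose one $y_i$ of each order. By \eqref{e:prod}, $m\,\fpr(x)$ is at most the product of $|y_i|\,\fpr(y_i,\Gamma)$ over the chosen elements. This product is bounded, by the claim.
\end{proof}

\section{Cycles and index}

\begin{proof}[Proof of Corollary \ref{c:cycles}]
Let $c_d$ be the number of cycles of $x$ of length $d$, where $d$ divides $m$. The $dc_d$ points in these cycles are fixed by $x^d$, which has order $m/d$. Corollary \ref{c:all} gives $dc_d\leqs C'd|\Omega|/m$, so $c_d\leqs C'|\Omega|/m$. Summing over $d$ gives the upper bound on ${\rm orb}(x)$. The lower bound holds because no cycle is longer than $m$.
\end{proof}

In particular, outside the Cameron groups we have ${\rm ind}(x)=(1-m^{-1+o(1)})|\Omega|$ as $m\to\infty$, uniformly over all finite primitive groups.

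\end{document}
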